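\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[$A_1^2$ restrictions of Weyl arrangements]{A short proof of the theorem on $A_1^2$ restrictions of Weyl arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{A}$ be an irreducible Weyl arrangement with exponents $m_1\le\cdots\le m_\ell$ and Coxeter number $\mathrm{h}$. Abe, Terao and Tran (2019) proved that each restriction of $\mathcal{A}$ of type $A_1^2$ is free, and that its exponents arise by discarding $m_\ell$ together with either $\mathrm{h}/2$ or $m_{\ell-1}$, according to whether or not the two defining roots are related in the sense of Kostant. They also gave bases for the modules of derivations. We give a short proof of these results. We count the hyperplanes of one restriction, carry the count to the others by moving two vertices along the Dynkin diagram, and obtain freeness and bases from Saito's criterion.
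\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning the Euclidean space $V=\R^\ell$, with positive system $\Phi^+$ and Weyl group $W$. The hyperplanes $H_\alpha:=\alpha^\perp$ ($\alpha\in\Phi^+$) form the Weyl arrangement $\A$, and their intersections form the poset $L(\A)$. We write $\h$ for the Coxeter number and $m_1\le\cdots\le m_\ell$ for the exponents of $W$.

\begin{notation}
For $X\in L(\A)$, put $\Phi_X:=\Phi\cap X^\perp$ and $\Phi_X^+:=\Phi_X\cap\Phi^+$. The restriction of $\A$ to $X$ is denoted by $\A^X$, and that of a derivation $\varphi\in D(\A)$ by $\varphi^X$.
\end{notation}

\begin{definition}
A subspace $X=H_\alpha\cap H_\beta$ of codimension two is \emph{of type $A_1^2$} if $\Phi_X=\{\pm\alpha,\pm\beta\}$. In that case $(\alpha,\beta)=0$. Such an $X$ is \emph{relatedly orthogonal} (RO) if each root outside $\Phi_X$ is orthogonal to both $\alpha$ and $\beta$ or to neither. This is Kostant's notion of related roots \cite{K55}, in the terminology of \cite{ATT}.
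\end{definition}

All restrictions of $\A$ are free. Orlik and Terao \cite{OT93} verified this case by case, and Douglass \cite{D99} proved it by Lie theory. Their exponents are known from the tables of Orlik and Solomon \cite{OS83}. Without tables, Orlik, Solomon and Terao \cite{OST} showed that restricting to a hyperplane discards $m_\ell$, and M\"ucksch and R\"ohrle \cite{MR} showed that each initial segment of the exponents is realized by some restriction. For type $A_1^2$, Abe, Terao and Tran obtained the following complete answer.

\begin{theorem}[\cite{ATT}]\label{thm:main}
Let $\ell\ge3$ and let $X\in L(\A)$ be of type $A_1^2$. Then $\A^X$ is free, and as multisets
\[
\exp(\A^X)=
\begin{cases}
\exp(\A)\setminus\{\h/2,m_\ell\}&\text{if $X$ is RO},\\
\exp(\A)\setminus\{m_{\ell-1},m_\ell\}&\text{if $X$ is not RO}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[\cite{ATT}]\label{thm:basis}
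Let $\ell\ge 3$ and let $X\in L(\A)$ be of type $A_1^2$.
\begin{enumerate}[(i)]
\item If $X$ is not RO, then for every basis $\varphi_1,\dots,\varphi_\ell$ of $D(\A)$ with $\deg\varphi_j=m_j$, the derivations $\varphi_1^X,\dots,\varphi_{\ell-2}^X$ form a basis of $D(\A^X)$.
\item If $X$ is RO, then $\Phi$ has type $D_\ell$ (where $D_3=A_3$), and $\tau_1^X,\dots,\tau_{\ell-2}^X$ form a basis of $D(\A^X)$. Here $\tau_i:=\sum_{j=1}^\ell x_j^{2i-1}\partial/\partial x_j$ in the standard coordinates.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems. As in \cite{ATT}, the main task is to compute $k(X):=|\A^{H_\beta}|-|\A^X|$ when $X$ is not RO. The computation in \cite{ATT} uses the results of \cite{Tan} on the coefficients of the highest root, an analysis of the extended Dynkin diagram and of the subsystem orthogonal to the highest root, and the classification in rank four. We replace these by two observations.
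\begin{itemize}
\item Exactly $\h-1-\hgt(\gamma)$ positive roots exceed a positive root $\gamma$ by a multiple of a positive root. Applied to two roots of height $m_{\ell-1}$, this produces one subspace with $k(X)=m_{\ell-1}$.
\item If $X$ is defined by two simple roots, then $k(X)$ does not change when one of them moves along an edge of the Dynkin diagram while staying non-adjacent to the other. In rank at least four, such moves connect all the non-RO pairs.
\end{itemize}
Freeness and Theorem \ref{thm:basis}(i) then come from one determinant argument, which also reproves the theorem of \cite{OST}. Apart from textbook material, we quote only the freeness of $\A$ and the description of the exponents by heights. From the classification we use the systems of rank at most three and the shape of a Dynkin diagram with a branch vertex. The latter is needed to recognize type $D_\ell$.

Several ideas come from earlier work. Sorting the roots by rank three subsystems and looking at height $m_{\ell-1}$ are both from \cite{ATT}; see also \cite{MR}. Sums of squared cosines were used to count hyperplanes in \cite{OST}, and the local-global formula for heights is from \cite{ABCHT}. The common-zero argument in Theorem \ref{thm:criterion} is due to Abe \cite{Abe} (see also \cite{AD}). We apply it directly to minors, which avoids the multiarrangements and resolutions used there and needs only an inequality as hypothesis. Along a simple edge, our moves are the usual conjugations of parabolic subsystems \cite{H80}.

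In \S\ref{sec:pre} we fix the background and prove the freeness criterion. Two formulas for $k(X)$ are derived in \S\ref{sec:count}. We prove Theorem \ref{thm:main} in \S\ref{sec:main} and Theorem \ref{thm:basis} in \S\ref{sec:basis}.

\section{Preliminaries}\label{sec:pre}

\subsection{Free arrangements}

We follow \cite{OT92}. Let $\B$ be a central arrangement in a real or complex vector space of dimension $n$. Choose linear forms $\lambda_K$ defining the hyperplanes $K\in\B$, and let $Q(\B)$ be their product. The module $D(\B)$ consists of the polynomial derivations $\varphi$ such that $\lambda_K$ divides $\varphi(\lambda_K)$ for all $K\in\B$. If it is free, then $\B$ is called \emph{free}, and $\exp(\B)$ is the multiset of degrees of a homogeneous basis. For $Y\in L(\B)$, put
\[
\B_Y:=\{K\in\B\mid Y\subseteq K\},\qquad \B^Y:=\{K\cap Y\mid K\in\B\setminus\B_Y\}.
\]
Each $\varphi\in D(\B)$ restricts to $\varphi^Y\in D(\B^Y)$. Localizations $\B_Y$ and products of free arrangements are free, and the exponents of a product are those of its factors \cite[Theorem 4.37, Proposition 4.28]{OT92}.

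\begin{theorem}[Saito's criterion, {\cite[\S4.2]{OT92}}]\label{thm:saito}
For $\varphi_1,\dots,\varphi_n\in D(\B)$, the polynomial $\det(\varphi_1,\dots,\varphi_n):=\det(\varphi_j(x_i))$ is divisible by $Q(\B)$. The $\varphi_j$ form a basis if and only if the quotient is a non-zero constant. In particular, the exponents of a free $\B$ sum to $|\B|$.
\end{theorem}

For $K\in\B$, define $k(\B,K):=|\B|-|\B^K|$. The sets $\B_Y\setminus\{K\}$ with $Y\in\B^K$ partition $\B\setminus\{K\}$, so
\begin{equation}\label{eq:k}
k(\B,K)-1=\sum_{Y\in\B^K}\bigl(|\B_Y|-2\bigr).
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\varphi_1,\dots,\varphi_n$ be a homogeneous basis of $D(\B)$, and let $K\in\B$. Suppose that
\[
k(\B_Y,K)\le\max\exp(\B_Y)\quad\text{for all $Y\in L(\B)$ with $Y\subseteq K$.}
\]
Then there is an index $p$ with $\deg\varphi_p=k(\B,K)$ such that $\{\varphi_j^K\mid j\ne p\}$ is a basis of $D(\B^K)$.
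\end{theorem}

\begin{proof}
We may extend scalars to $\C$. Let $I\subseteq\C[K]$ be the ideal generated by the polynomials $\det(\psi_1^K,\dots,\psi_{n-1}^K)/Q(\B^K)$ with $\psi_j\in D(\B)$. It is generated by
\[
f_i:=(-1)^i\det(\varphi_j^K\mid j\ne i)/Q(\B^K)\qquad(1\le i\le n),
\]
and each $f_i$ is zero or homogeneous of degree $k(\B,K)-\deg\varphi_i$. By Saito's criterion it suffices to prove $I=(1)$, a statement independent of the basis.

We use induction on $|\B|$. Splitting off the center of $\B$, we may assume that $\bigcap_{H\in\B}H=0$. The case $n=1$ is trivial, so let $n\ge2$. Since $D(\B)$ has no non-zero element of degree $0$, we may take $\varphi_1$ to be the Euler derivation and $\varphi_n$ to have the largest degree.

First, $I$ has no zero $z\ne0$ in $K$. Indeed, let $Y$ be the intersection of the hyperplanes through $z$, so that $\B_Y\ne\B$. By induction there are $\psi_1,\dots,\psi_{n-1}\in D(\B_Y)$ whose restrictions to $K$ have determinant $Q((\B_Y)^K)$. Put $g:=Q(\B\setminus\B_Y)$. Then $g\psi_j\in D(\B)$, so $I$ contains
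\[
(g|_K)^{n-1}\,Q((\B_Y)^K)/Q(\B^K).
\]
This polynomial divides $(g|_K)^{n-1}$, and $g(z)\neq0$.

Next, $f_1\in(f_2,\dots,f_n)$. To see this, choose $K'\in\B\setminus\{K\}$ and write $\varphi_i(\lambda_{K'})=a_i\lambda_{K'}$, where $a_1=1$. Cramer's rule gives $\sum_if_i\varphi_i^K=0$. Applying this to $\lambda_{K'}|_K$ yields $\sum_if_i\,a_i|_K=0$.

Now suppose that $I\ne(1)$. Then every non-zero $f_i$ has positive degree. As $k(\B,K)\le\deg\varphi_n$, we get $f_n=0$, and so $I=(f_2,\dots,f_{n-1})$. But $n-2$ forms of positive degree on $K\cong\C^{n-1}$ have a common zero $z\ne0$, a contradiction.
\end{proof}

\subsection{Root systems and Weyl arrangements}

Our reference for root systems is \cite[Chapters V, VI]{B68}. If $\Phi$ is irreducible, then
\[
|\Phi^+|=\ell\h/2,\qquad m_i+m_{\ell+1-i}=\h,\qquad m_\ell=\h-1,
\]
and $m_1=1$ and $m_\ell$ each occur once. Hence $m_{\ell-1}\ge\h/2$ for $\ell\ge3$, with equality for $\ell=3$. Every $\Phi_X$ is $W$-conjugate to a subsystem spanned by simple roots. In particular, up to $W$, the subspaces of type $A_1^2$ are those defined by two non-adjacent vertices of the Dynkin diagram.

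\begin{theorem}\label{thm:classical}
Let $\Phi$ be irreducible.
\begin{enumerate}[(i)]
\item $\A$ is free with $\exp(\A)=\{m_1,\dots,m_\ell\}$ \cite[Theorem 6.60]{OT92}.
\item For $s\ge1$, the number of roots of height $s$ is $|\{i\mid m_i\ge s\}|$ \cite{K59}.
\end{enumerate}
\end{theorem}

In the rest of this subsection $\Phi$ may be reducible. Let $\h(\gamma)$ be the Coxeter number of the component containing the root $\gamma$. We write $\h_Y(\gamma)$ and $\hgt_Y(\gamma)$ for the Coxeter number and the height computed in $\Phi_Y$, whose Weyl arrangement is $\A_Y$. If $\Phi_Y$ is irreducible, we write simply $\h_Y$. With $\cos(\gamma,\delta)$ denoting the cosine of the angle between two roots, we have for $\gamma\in\Phi^+$
\begin{equation}\label{eq:sums}
\h(\gamma)=2\sum_{\delta\in\Phi^+}\cos^2(\gamma,\delta),\qquad
\hgt(\gamma)=\frac12\sum_{\delta\in\Phi^+}(\gamma,\delta^\vee).
\end{equation}
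The first formula holds because, on an irreducible component, the form $\sum_{\delta\in\Phi^+}(v,\delta)^2/(\delta,\delta)$ is $W$-invariant and has trace $|\Phi^+|$. The second holds because half the sum of the positive coroots pairs to $1$ with every simple root.

Suppose that $\{\pm\gamma\}$ is a component of $\Phi_X$. The sets $\Phi_Y^+\setminus\Phi_X$ with $Y\in\A^X$ partition $\Phi^+\setminus\Phi_X$. Applying \eqref{eq:sums} in $\Phi$ and in each $\Phi_Y$, we obtain
\begin{equation}\label{eq:local}
\h(\gamma)-2=\sum_{Y\in\A^X}\bigl(\h_Y(\gamma)-2\bigr),\qquad
\hgt(\gamma)-1=\sum_{Y\in\A^X}\bigl(\hgt_Y(\gamma)-1\bigr).
\end{equation}

\begin{theorem}[\cite{OST}]\label{thm:OST}
For $H=H_\gamma$ we have $k(\A,H)=\h(\gamma)-1$. If $\Phi$ is irreducible and $\varphi_1,\dots,\varphi_\ell$ is a basis of $D(\A)$ with $\deg\varphi_j=m_j$, then $\varphi_1^H,\dots,\varphi_{\ell-1}^H$ is a basis of $D(\A^H)$.
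\end{theorem}

\begin{proof}
For $Y\in\A^H$ the system $\Phi_Y$ has rank two, so $|\A_Y|=\h_Y(\gamma)$. The first claim now follows from \eqref{eq:k} and \eqref{eq:local}. For any $Y\in L(\A)$ with $Y\subseteq H$, it gives $k(\A_Y,H)=\h_Y(\gamma)-1$, which is an exponent of $\A_Y$. Thus Theorem \ref{thm:criterion} applies, and $p=\ell$ because $\h-1$ occurs once among the $m_j$.
\end{proof}

\section{Counting the hyperplanes of $A_1^2$ restrictions}\label{sec:count}

From now on $\Phi$ is irreducible of rank $\ell\ge3$. For $X=H_\alpha\cap H_\beta$ of type $A_1^2$ with $\alpha,\beta\in\Phi^+$, put
\[
k(X)=k(\alpha,\beta):=k(\A^{H_\beta},X)=|\A|-(\h-1)-|\A^X|.
\]
This number is symmetric in $\alpha$ and $\beta$, and it depends only on the $W$-orbit of $X$. Let $\Gamma(\beta)$ be the set of $\delta\in\Phi^+$ for which $H_\beta\cap H_\delta$ is of type $A_1^2$. The next proposition is a variant of the count in \cite[\S3]{ATT}.

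\begin{proposition}\label{prop:count}
With $\sum_{\rm irr}$ taken over the $Y\in\A^X$ for which $\Phi_Y$ is irreducible, we have
\begin{align}
k(X)&=\h-1-\sum\nolimits_{\rm irr}(\h_Y/2-1),\label{eq:first}\\
k(X)&=\h/2-1+\sum_{\delta\in\Gamma(\beta)}\cos^2(\alpha,\delta).\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Let $\B:=\A^{H_\beta}$ and $Y\in\A^X$. The system $\Phi_Y$ has rank three, and Theorem \ref{thm:OST} gives $|\B_Y|=|\Phi_Y^+|-\h_Y(\beta)+1$. If $\Phi_Y$ is irreducible, this is $\h_Y/2+1$. Otherwise $\alpha$ and $\beta$ lie in different components, because $\Phi_X$ is reducible. Then $|\Phi_Y^+|=\h_Y(\alpha)+\h_Y(\beta)-1$, and so $|\B_Y|=\h_Y(\alpha)$. Writing $\sum_{\rm red}$ for the sum over the reducible $\Phi_Y$, we get from \eqref{eq:k} and \eqref{eq:local}
\begin{align*}
k(X)-1&=\sum\nolimits_{\rm irr}(\h_Y/2-1)+\sum\nolimits_{\rm red}(\h_Y(\alpha)-2),\\
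\h-2&=\sum\nolimits_{\rm irr}(\h_Y-2)+\sum\nolimits_{\rm red}(\h_Y(\alpha)-2).
\end{align*}
Their difference is \eqref{eq:first}. Subtracting half of the second equation from the first and using \eqref{eq:sums}, we also get
\[
k(X)-\h/2=\sum\nolimits_{\rm red}\ \sum_{\delta\in\Phi_Y^+\setminus\Phi_X}\cos^2(\alpha,\delta).
\]
The term $\delta=\alpha$ in \eqref{eq:second} equals $1$. So it remains to check, for $\delta\in\Phi_Y^+\setminus\Phi_X$ with $(\alpha,\delta)\ne0$, that $\Phi_Y$ is reducible if and only if $\delta\in\Gamma(\beta)$.

If $\Phi_Y$ is reducible, then $\alpha$ and $\delta$ span one component and $\{\pm\beta\}$ is the other, so $\delta\in\Gamma(\beta)$. If $\Phi_Y$ is irreducible, then $\A_Y$ has type $A_3$ or $B_3$. In both, the hyperplanes that meet a given one in type $A_1^2$ are mutually orthogonal. Indeed, there is just one such hyperplane, unless the given one is a coordinate hyperplane of $B_3$, say $x_1=0$, in which case they are $x_2=\pm x_3$. Since $\alpha\in\Gamma(\beta)$, it follows that $\delta\notin\Gamma(\beta)$.
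\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The numerical content of Theorem \ref{thm:main} is the following.

\begin{theorem}\label{thm:card}
Let $X$ be of type $A_1^2$. Then $k(X)=\h/2$ if $X$ is RO, and $k(X)=m_{\ell-1}$ if not.
\end{theorem}

We deduce freeness from it first.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:card}]
Write $X=H_\alpha\cap H_\beta$ and $\B:=\A^{H_\beta}$. By Theorem \ref{thm:OST}, $\B$ is free with exponents $m_1,\dots,m_{\ell-1}$. We check the hypothesis of Theorem \ref{thm:criterion} for $X\in\B$. Let $Y\in L(\A)$ with $Y\subseteq X$. Up to an empty factor, $\B_Y$ is the product of the Weyl arrangements of the components of $\Phi_Y$, with the factor containing $H_\beta$ restricted to $H_\beta$.

If $\alpha$ and $\beta$ lie in different components, then $k(\B_Y,X)=\h_Y(\alpha)-1$, which is an exponent of $\B_Y$. If they lie in one component $\Psi$, then $\Psi$ has rank at least three. By Theorem \ref{thm:card} for $\Psi$, the number $k(\B_Y,X)$ is at most the second largest exponent of $\Psi$. That is an exponent of $\B_Y$ by Theorem \ref{thm:OST}.

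Theorem \ref{thm:criterion} now shows that $\A^X=\B^X$ is free with exponents $\{m_1,\dots,m_{\ell-1}\}\setminus\{k(X)\}$.
\end{proof}

\subsection{The RO case of Theorem \ref{thm:card}}

If $X=H_\alpha\cap H_\beta$ is RO, then every $\delta\in\Gamma(\beta)\setminus\{\alpha\}$ is orthogonal to $\beta$, hence to $\alpha$. So \eqref{eq:second} gives $k(X)=\h/2$.

\subsection{Root poset and Dynkin diagram}

For $\gamma\in\Phi^+$, define
\[
U(\gamma):=\{\delta\in\Phi^+\mid \delta-\gamma\text{ is a positive multiple of a positive root}\}.
\]
For $\gamma\in\Phi_Y^+$, the corresponding set for $\Phi_Y$ is $U_Y(\gamma)=U(\gamma)\cap\Phi_Y$. It lies in the component of $\Phi_Y$ containing $\gamma$, since a plane containing three non-proportional roots carries an irreducible subsystem.

\begin{lemma}\label{lem:U}
In any root system, $|U(\gamma)|=\h(\gamma)-1-\hgt(\gamma)$.
\end{lemma}

\begin{proof}
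The sets $U_Y(\gamma)$ with $Y\in\A^{H_\gamma}$ partition $U(\gamma)$. By \eqref{eq:local}, it is therefore enough to treat rank two. In type $A_1^2$ both sides vanish. In types $A_2$, $B_2$, $G_2$ the positive roots are $b,a,a+b,\dots,a+qb$ with $q=1,2,3$ respectively, together with $2a+3b$ in $G_2$. Their heights are $1,1,2,\dots,\h-1$, and one sees from the list that $U(\gamma)$ consists of all the roots higher than $\gamma$.
\end{proof}

Put $r:=m_{\ell-1}$ and $U:=\{\delta\in\Phi^+\mid\hgt(\delta)>r\}$. By Theorem \ref{thm:classical}(ii), there are at least two roots of height $r$ and exactly one of each height $r+1,\dots,\h-1$. So $|U|=\h-1-r$. If $\hgt(\gamma)=r$, then $U(\gamma)\subseteq U$, and the two sets have the same size by Lemma \ref{lem:U}. Thus
\begin{equation}\label{eq:U}
U(\gamma)=U\qquad\text{for every root $\gamma$ of height $r$.}
\end{equation}

\begin{proposition}\label{prop:special}
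Let $\gamma_1\ne\gamma_2$ be roots of height $m_{\ell-1}$. Then $X=H_{\gamma_1}\cap H_{\gamma_2}$ is of type $A_1^2$, and $k(X)=m_{\ell-1}$.
\end{proposition}

\begin{proof}
For every $Y\in L(\A)$ with $Y\subseteq X$, \eqref{eq:U} gives $U_Y(\gamma_1)=U_Y(\gamma_2)=U\cap\Phi_Y$. If $\Phi_Y$ is irreducible, then Lemma \ref{lem:U} implies $\hgt_Y(\gamma_1)=\hgt_Y(\gamma_2)$.

Suppose that $\Phi_X$ is irreducible. Having equal height in a rank two system, $\gamma_1$ and $\gamma_2$ are its simple roots. Then $\gamma_1+\gamma_2$ is a root of height $2r\ge\h$, which is impossible. So $X$ is of type $A_1^2$.

Now let $Y\in\A^X$. If $\Phi_Y$ is reducible, then $\gamma_1$ and $\gamma_2$ lie in different components, so $U\cap\Phi_Y=\emptyset$.

If $\Phi_Y$ is irreducible, we claim that $s:=\hgt_Y(\gamma_i)$ equals $\h_Y/2$. We work inside $\Phi_Y$, whose exponents are $1,\h_Y/2,\h_Y-1$. Any root $\eta$ of height $s+1$ is the sum of a simple root and one of $\gamma_1,\gamma_2$. For $s\ge2$, this is because $\gamma_1,\gamma_2$ are the only roots of height $s$. For $s=1$, it is because $\eta$ is the sum of two of the three simple roots. Hence $\eta\in U_Y(\gamma_1)=U_Y(\gamma_2)$. Both $\mu_i:=\eta-\gamma_i$ are then non-negative integer combinations of simple roots, and they have height one, so they are simple. The equation $\mu_2-\mu_1=\gamma_1-\gamma_2\ne0$ determines $\mu_1$, hence $\eta$. So there are at least two roots of height $s$ and at most one of height $s+1$. The claim follows from Theorem \ref{thm:classical}(ii), and Lemma \ref{lem:U} gives $|U\cap\Phi_Y|=\h_Y/2-1$.

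Summing over $Y$, we get $|U|=\sum_{\rm irr}(\h_Y/2-1)$. By \eqref{eq:first}, $k(X)=\h-1-|U|=r$.
\end{proof}

We turn to the Dynkin diagram, which is a tree on the simple roots. Call two non-adjacent vertices \emph{twins} if they have the same neighbors. Equivalently, they are leaves attached to the same vertex.

\begin{lemma}\label{lem:twins}
Let $\alpha,\beta$ be non-adjacent simple roots and $X=H_\alpha\cap H_\beta$. If $X$ is RO, then $\alpha,\beta$ are twins and $\Phi$ has type $D_\ell$. Conversely, if $\ell\ge4$ and $\alpha,\beta$ are twins, then $X$ is RO.
\end{lemma}

\begin{proof}
If $X$ is RO, every other simple root is adjacent to both $\alpha$ and $\beta$ or to neither, so they are twins.

Let $\alpha,\beta$ be twins and $\ell\ge4$. Their common neighbor is a branch vertex. A Dynkin diagram with a branch vertex is simply laced and consists of three paths issuing from that vertex \cite[Chapter VI, \S4.1]{B68}. Here two of the paths have length one. So $\Phi$ has type $D_\ell$, and $\{\alpha,\beta\}=\{e_{\ell-1}\pm e_\ell\}$ in suitable coordinates. Any root outside $\Phi_X$ is orthogonal to both or to neither, so $X$ is RO.

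For $\ell=3$, we must exclude $B_3$ and $C_3$. There the twins are $e_1-e_2$ and a multiple of $e_3$, and a root proportional to $e_1$ shows that $X$ is not RO.
\end{proof}

\begin{proposition}\label{prop:moves}
The number $k(\alpha,\beta)$ is the same for all pairs of non-adjacent simple roots that are not twins, and it is greater than $\h/2$.
\end{proposition}

\begin{proof}
A \emph{move} replaces one member $\alpha$ of a non-adjacent pair $\{\alpha,\beta\}$ by a neighbor $\alpha'$ that is not adjacent to $\beta$. The reflections in $\alpha$ and $\alpha'$ fix $\beta$, so they preserve the quadratic form
\[
v\mapsto\sum_{\delta\in\Gamma(\beta)}(v,\delta)^2/(\delta,\delta).
\]
They act irreducibly on the plane spanned by $\alpha$ and $\alpha'$, so the form is a constant multiple of $(v,v)$ on that plane. By \eqref{eq:second}, $k(\alpha,\beta)=k(\alpha',\beta)$. The terms $\delta=\alpha$ and $\delta=\alpha'$ in \eqref{eq:second} show that this number exceeds $\h/2$.

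A pair that is not a pair of twins admits a move. If its members are at distance two, the move puts them at distance three. Pairs at greater distance can be moved closer together. So it suffices to compare the numbers $k(a,b)$ for paths $a,u,v,b$ of length three. Since $k(a,b)=k(u,b)=k(a,v)$, this number depends only on the middle edge $uv$. For two middle edges $uv$ and $vw$, both values equal $k(u,w)$. Finally, the middle edges are the edges that remain when the leaves of the diagram are deleted, and they form a connected graph.
\end{proof}

\subsection{The non-RO case of Theorem \ref{thm:card}}

Let $X$ be of type $A_1^2$ and not RO. If $\ell=3$, then $\A^X$ has the single member $Y=0$, and \eqref{eq:first} gives $k(X)=\h/2=m_{\ell-1}$.

Let $\ell\ge4$. By Lemma \ref{lem:twins} and Proposition \ref{prop:moves}, $k$ takes one value on all non-RO subspaces of type $A_1^2$. Proposition \ref{prop:special} provides a subspace $X_0$ of type $A_1^2$ with $k(X_0)=m_{\ell-1}$. It remains to see that $X_0$ is not RO. If it were, then $m_{\ell-1}=\h/2$ and $\Phi$ would have type $D_\ell$. There $\h/2=\ell-1$ and $m_{\ell-1}\ge2\ell-5$, which forces $\ell=4$. But any two non-adjacent vertices of $D_4$ are twins, so $X$ would be RO, a contradiction. This proves Theorem \ref{thm:card}, and with it Theorem \ref{thm:main}.\qed

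\section{Proof of Theorem \ref{thm:basis}}\label{sec:basis}

\begin{lemma}\label{lem:simple}
If $m_{\ell-1}>\h/2$, then $m_{\ell-2}<m_{\ell-1}$.
\end{lemma}

\begin{proof}
Otherwise there are three roots $\gamma_1,\gamma_2,\gamma_3$ of height $r=m_{\ell-1}$. They are mutually orthogonal by Proposition \ref{prop:special}. Let $\eta$ be the root of height $r+1$. By \eqref{eq:U}, each $\eta-\gamma_i$ is a simple root, whereas $\eta+\gamma_i$ is too high to be a root. The $\gamma_i$-string through $\eta$ therefore gives $(\eta,\gamma_i^\vee)\ge1$. Reflecting $\eta$ in all three $\gamma_i$ produces the root $\eta-\sum_i(\eta,\gamma_i^\vee)\gamma_i$. Its height is at most $1-2r<1-\h$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
(i) Write $X=H_\alpha\cap H_\beta$ and $H:=H_\beta$. By Theorem \ref{thm:OST}, $\varphi_1^H,\dots,\varphi_{\ell-1}^H$ is a basis of $D(\A^H)$. We checked in \S\ref{sec:main} that Theorem \ref{thm:criterion} applies to $X\in\A^H$. So $\varphi_1^X,\dots,\varphi_{\ell-1}^X$ becomes a basis of $D(\A^X)$ after omitting some $\varphi_p^X$ with $m_p=k(X)=m_{\ell-1}$. We have $m_{\ell-2}<m_{\ell-1}$. This is clear for $\ell=3$. For $\ell\ge4$ it follows from Lemma \ref{lem:simple}, because $k(X)>\h/2$ by Lemma \ref{lem:twins} and Proposition \ref{prop:moves}. Hence $p=\ell-1$.

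(ii) By Lemma \ref{lem:twins}, $\Phi$ has type $D_\ell$. The $\tau_i$ lie in $D(\A)$ and are $W$-invariant, so we may assume that $X$ is defined by twins in the standard base. Then $X=\{x_{\ell-1}=x_\ell=0\}$, or else $\ell=4$ and $X=\{x_1=x_2,\ x_3=\pm x_4\}$. Take $y_j:=x_j$ ($1\le j\le\ell-2$) as coordinates on $X$ in the first case, and $(y_1,y_2):=(x_1,x_3)$ in the second. In both cases
\[
Q(\A^X)=\prod_jy_j\prod_{i<j}(y_j^2-y_i^2),\qquad \tau_i^X=\sum_jy_j^{2i-1}\,\partial/\partial y_j.
\]
By Vandermonde's formula, $\det(\tau_1^X,\dots,\tau_{\ell-2}^X)=Q(\A^X)$. Saito's criterion completes the proof.
\end{proof}

\begin{thebibliography}{ABCHT16}

\bibitem[Abe19]{Abe}
T.~Abe, \emph{Deletion theorem and combinatorics of hyperplane arrangements}, Math. Ann. \textbf{373} (2019), 581--595.

\bibitem[ABCHT16]{ABCHT}
T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge and H.~Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

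\bibitem[AD22]{AD}
T.~Abe and G.~Denham, \emph{Deletion-restriction for logarithmic forms on multiarrangements}, arXiv:2203.04816.

\bibitem[ATT19]{ATT}
T.~Abe, H.~Terao and T.~N.~Tran, \emph{On $A_1^2$ restrictions of Weyl arrangements}, arXiv:1910.05468.

\bibitem[Bou68]{B68}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[Dou99]{D99}
J.~M.~Douglass, \emph{The adjoint representation of a reductive group and hyperplane arrangements}, Represent. Theory \textbf{3} (1999), 444--456.

\bibitem[How80]{H80}
R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980), 62--80.

\bibitem[Kos55]{K55}
B.~Kostant, \emph{On the conjugacy of real Cartan subalgebras. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 967--970.

\bibitem[Kos59]{K59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

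\bibitem[MR20]{MR}
P.~M\"ucksch and G.~R\"ohrle, \emph{Accurate arrangements}, arXiv:2003.01435.

\bibitem[OS83]{OS83}
P.~Orlik and L.~Solomon, \emph{Coxeter arrangements}, Singularities, Part 2, Proc. Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., 1983, 269--291.

\bibitem[OST87]{OST}
P.~Orlik, L.~Solomon and H.~Terao, \emph{On Coxeter arrangements and the Coxeter number}, Complex analytic singularities, Adv. Stud. Pure Math. \textbf{8}, 1987, 461--477.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[OT93]{OT93}
P.~Orlik and H.~Terao, \emph{Coxeter arrangements are hereditarily free}, T\^ohoku Math. J. \textbf{45} (1993), 369--383.

\bibitem[Tra17]{Tan}
T.~N.~Tran, \emph{The largest coefficient of the highest root and the second smallest exponent}, arXiv:1704.03775.

\end{thebibliography}

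\end{document}
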